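\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\subjclass[2020]{05D10, 11B75}
\keywords{Ramsey theory, monochromatic solutions, periodic colourings}

\title[A short proof of a 2-Ramsey criterion]{A short proof of a 2-Ramsey criterion for $ax+by=p(z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baja, Dob\'ak, Kov\'acs, Pach and Pigler gave arithmetic conditions under which $ax+by=p(z)$ has infinitely many monochromatic solutions in every 2-colouring of the positive integers. We give a short, self-contained proof of their theorem. Two nearby colour changes in opposite directions force a long stretch of the colouring to be periodic, and a parity count finishes the argument. The same proof covers every $p$ of degree at least 2 with positive leading coefficient and $p(0)=0$ when $\gcd(a,b)=1$, as well as $ax+by=cz^n$ for all positive integers $a,b,c$ and all $n\ge2$.
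\end{abstract}

\maketitle

\section{Introduction}

Schur~\cite{Sch} proved that $x+y=z$ has a monochromatic solution however the positive integers are finitely coloured, and Rado~\cite{Rad} determined which linear equations share this property. Once $z$ is replaced by a non-linear polynomial, the number of colours matters. An equation is called \emph{$k$-Ramsey} if it has infinitely many monochromatic solutions in each $k$-colouring of $\Z^+$.

The equation $x+y=z^2$ is not 16-Ramsey, by work of Csikv\'ari, Gyarmati and S\'ark\"ozy~\cite{CGS}. Green and Lindqvist~\cite{GL} showed that it is 2-Ramsey but not 3-Ramsey, and Pach~\cite{Pach} found an elementary proof of the positive statement. Liu, Pach and S\'andor~\cite{LPS} went on to show that, for non-constant $p\in\Z[z]$ with positive leading coefficient, $x+y=p(z)$ is 2-Ramsey exactly when $p$ takes an even value. For $ax+by=p(z)$ there are further congruence obstructions, such as the following one.

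\medskip
\noindent\emph{Example.} Every solution of $x+3y=4z^2+6$ has $x-y\equiv2\pmod4$. If the residues $0,1$ modulo 4 receive one colour and $2,3$ the other, then no solution is monochromatic.
\medskip

Baja, Dob\'ak, Kov\'acs, Pach and Pigler~\cite{BDKPP} established 2-Ramseyness for several families of such equations, including $ax+y=z^n$. They deduced all of these from one general criterion, and our purpose is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.3]{BDKPP}}]\label{main}
Let $a,b\in\Z^+$ be coprime, and let $p\in\Z[z]$ have degree at least 2 and positive leading coefficient. Assume that $d,u\in\Z^+$ and $t,v\in\Z$ can be chosen so that, for all $k\equiv t\pmod d$ and all $j\equiv v\pmod u$,
\begin{enumerate}
\item $p(t)\equiv(a+b)t\pmod d$;
\item $m=(p(k+d)-p(k))/a$ is an integer;
\item $m'=m/u$ is an odd integer coprime to each of $a$, $b$ and $u$;
\item $p(v)\equiv(a+b)v\pmod u$;
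\item $p(k)\equiv(a+b)v\pmod u$;
\item $b\mid p(k)-aj$.
\end{enumerate}
Then $ax+by=p(z)$ is 2-Ramsey.
\end{theorem}

\begin{remark}
Our proof uses neither condition (4) nor the coprimality of $m'$ and $u$, so both may be deleted from the statement.
\end{remark}

The proof in~\cite{BDKPP} starts from a change of colour, which makes the colouring monotone along certain arithmetic progressions. It records the point at which each progression changes colour, proves a sumset covering statement for the progressions that change late, and deduces that a long progression is monochromatic. Two such progressions are then shown to overlap and to have different colours. The case $a=b=1$ is quoted from~\cite{LPS}.

We instead use two colour changes at the same time. They give monotonicity in opposite directions, and a single identity turns this into periodicity. The change points, the sumsets and the monochromatic progressions are then unnecessary, and $a=b=1$ needs no separate treatment.

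The periodicity also gives a second criterion, which is easier to check.

\begin{theorem}\label{second}
Let $a,b\in\Z^+$ be coprime, and let $p\in\Z[z]$ have degree at least 2 and positive leading coefficient. If some integer $t$ satisfies
\[
p(t)\equiv(a+b)t\pmod{ab(a+b)},
\]
then $ax+by=p(z)$ is 2-Ramsey. In particular, this is so whenever $p(0)=0$.
\end{theorem}

\begin{corollary}\label{powers}
The equation $ax+by=cz^n$ is 2-Ramsey for all $a,b,c\in\Z^+$ and all integers $n\ge2$.
\end{corollary}

These two statements contain Theorems 1.1 and 1.2 and Corollaries 1.5--1.7 of~\cite{BDKPP}, which are obtained there by verifying (1)--(6) for suitably chosen parameters. For $a=b=1$, Theorem~\ref{second} is the positive half of the criterion of~\cite{LPS} in degrees at least 2.

\subsection{Other related work}

Several of our ingredients come from earlier papers. The monotonicity \eqref{mono} at a colour change is due to Pach~\cite{Pach}, and its version for $ax+by=p(z)$ is in~\cite{BDKPP}. Both papers also exploit an odd number of residue classes. The idea of looking for two nearby colour changes comes from~\cite{LPS} and from Claim~1 of~\cite{BDKPP}. Lemma~\ref{close} is a variant of that claim, with a shorter proof. For $a=b=1$, colourings with finitely many monochromatic solutions were shown to be periodic in~\cite{LPS} by a sumset argument, and Kim, Liu and Pach~\cite{KLP} obtained nearly optimal quantitative results.

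The identity \eqref{identity} is a familiar kind of double counting, as in Problem~2 of the 1977 International Mathematical Olympiad. Its use here is in the spirit of the periodicity theorem of Fine and Wilf~\cite{FW} and of the variants with inequalities studied by Mignosi, Shallit and Wang~\cite{MSW}. None of the results cited above is needed in our proofs.

\subsection*{Notations}
The colours are $+1$ and $-1$. A \emph{solution} is a triple $(x,y,z)$ of positive integers with $ax+by=p(z)$. Implied constants may depend on $a$, $b$, $p$ and $d$. The meaning of ``large'' may also depend on the colouring.

\subsection*{Organization}
Section~\ref{sec-main} contains the whole proof of Theorem~\ref{main}. Theorem~\ref{second} and Corollary~\ref{powers} are proved in Section~\ref{sec-rest}, and Section~\ref{sec-remarks} has some closing comments.

\section{Proof of Theorem~\ref{main}}\label{sec-main}

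Let $a$, $b$ and $p$ be as in the theorem. We need three lemmas, the first of which is a form of B\'ezout's identity.

\begin{lemma}\label{bezout}
Let $e\in\Z^+$ and $N,w\in\Z$ satisfy $N\equiv(a+b)w\pmod e$. For each real $\xi$ there are integers $x\equiv y\equiv w\pmod e$ with $ax+by=N$ and $\xi\le x<\xi+be$. If $\xi=N/(a+b)$, then $x,y=N/(a+b)+O(e)$.
\end{lemma}

\begin{proof}
Write $N-(a+b)w=e(ar+bs)$ with $r,s\in\Z$, and take $x=w+e(r+bi)$ and $y=w+e(s-ai)$ for the appropriate $i\in\Z$. If $\xi=N/(a+b)$, then $b(y-\xi)=-a(x-\xi)$, which gives the last assertion.
\end{proof}

In the other two lemmas, $T=d\Z+t$ is a residue class such that
\begin{equation}\label{hyp}
p(k)\equiv(a+b)t\pmod d\quad\text{and}\quad ab\mid p(k+d)-p(k)\qquad\text{for all }k\in T,
\end{equation}
and $\phi\colon\Z^+\to\{+1,-1\}$ is a colouring with only finitely many monochromatic solutions. Thus no solution with large $z$ is monochromatic. A positive $k\in T$ is a \emph{switch} if $\phi(k)\ne\phi(k+d)$. Consecutive switches have opposite colours.

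\begin{lemma}\label{close}
There are arbitrarily large switches $k<\ell$ with $\phi(k)\ne\phi(\ell)$ and $\ell\le(a+2)k$.
\end{lemma}

\begin{proof}
For large $z\in T$, Lemma~\ref{bezout} gives a solution $(x,y,z)$ with $x,y\in T$ and $x,y=p(z)/(a+b)+O(1)$. One of $x,y$ has colour $-\phi(z)$; call it $z^*$. Hence both colours occur arbitrarily far out in $T$, and there are infinitely many switches.

Let $s$ be a large switch. By Lemma~\ref{bezout} there is a solution $(x,y,s)$ with $x,y\in T$ and $s-bd\le x<s$. Since $\deg p\ge2$, as $s\to\infty$ we have $p(s+d)-p(s)\to\infty$ and
\[
s^*\sim(s+d)^*\sim\frac{p(s)}{a+b},\qquad y\sim\frac{p(s)}b,
\]
so that $s^*<(s+d)^*<y$. Either $x$ or $y$ has colour $-\phi(s)$. Accordingly, the colours alternate along
\[
x<s<s+d\qquad\text{or along}\qquad s^*<(s+d)^*<y.
\]
In both triples the last term is at most $a+2$ times the first, because $(a+b)/b\le a+1$. The range of the alternating triple contains two consecutive switches, and these will do.
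\end{proof}

By \eqref{hyp}, the number $m(k)=(p(k+d)-p(k))/a$ is a multiple of $b$ for each $k\in T$, and $p$ is constant modulo $b$ on $T$. Let
\[
X=\{x\in\Z:\ ax\equiv p(t)\pmod b\}.
\]
This is a residue class modulo $b$, and $(p(k)-ax)/b$ is an integer for all $x\in X$ and $k\in T$. The next lemma is the key step.

\begin{lemma}\label{periodic}
There are arbitrarily large $k\in T$ such that
\[
\phi(x+m(k))=\phi(x)=-\phi\left(\frac{p(k)-ax}b\right)
\]
for all $x\in X$ with $0<x\le p(k)/(a+\frac12)$.
\end{lemma}

\begin{proof}
Take large $k<\ell$ from Lemma~\ref{close}. By symmetry between the colours, assume that $\phi(k)=+1$ and $\phi(\ell)=-1$. Put $m=m(k)$ and $n=m(\ell)$. These are positive multiples of $b$, and both are $O(p(k)/k)$ since $\ell\le(a+2)k$.

Let $x\in X$ with $0<x<p(k)/a$, and let $y=(p(k)-ax)/b$. The solution $(x,y,k)$ is not coloured entirely $+1$, and the solution $(x+m,y,k+d)$ is not coloured entirely $-1$. Therefore $\phi(x)+\phi(y)\le0\le\phi(x+m)+\phi(y)$, that is,
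\begin{equation}\label{mono}
\phi(x)\le-\phi(y)\le\phi(x+m).
\end{equation}
At $\ell$ the colours are reversed and $p(\ell)>p(k)$, so for the same values of $x$ the same reasoning gives
\begin{equation}\label{anti}
\phi(x)\ge\phi(x+n).
\end{equation}

Now fix $x\in X$ with $0<x\le p(k)/(a+\frac12)$. As $k$ is large, $x+m+n<p(k)/a$. With $i$ running over multiples of $b$, we have
\begin{equation}\label{identity}
\sum_{0\le i<n}\bigl(\phi(x+i+m)-\phi(x+i)\bigr)=\sum_{0\le i<m}\bigl(\phi(x+i+n)-\phi(x+i)\bigr).
\end{equation}
Indeed, when the subtracted terms are moved to the opposite sides, each side becomes $\sum_{0\le i<m+n}\phi(x+i)$. Every summand on the left of \eqref{identity} is non-negative by \eqref{mono}, and every summand on the right is non-positive by \eqref{anti}. So all of them vanish. In particular $\phi(x+m)=\phi(x)$, and equality holds throughout \eqref{mono}.
\end{proof}

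\begin{proof}[Proof of Theorem~\ref{main}]
Let $V=u\Z+v$. Condition (6) gives $V\subseteq X$. As $X$ is a single class modulo $b$, this forces $b\mid u$, so (1)--(3) imply \eqref{hyp}. Suppose that some colouring $\phi$ has only finitely many monochromatic solutions. Take a large $k$ from Lemma~\ref{periodic}, and write $m=m(k)=um'$.

By (5) and Lemma~\ref{bezout}, there are $x_0,y_0\in V$ with $ax_0+by_0=p(k)$ and $x_0,y_0=p(k)/(a+b)+O(u)$. Put
\[
x_i=x_0+bui,\qquad y_i=y_0-aui\qquad(0\le i<m'),
\]
so that $ax_i+by_i=p(k)$. All these numbers lie in $V$ and equal $p(k)/(a+b)+O(m)$. Since $m=O(p(k)/k)$, they lie in the range covered by Lemma~\ref{periodic}. Hence $\phi(x_i)=-\phi(y_i)$, and the colour of each of these numbers depends only on its residue modulo $m$.

As $a$ and $b$ are coprime to $m'$, each of the sequences $(x_i)$ and $(y_i)$ visits each of the $m'$ classes modulo $m$ contained in $V$ exactly once. Therefore
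\[
\sum_{0\le i<m'}\phi(x_i)=\sum_{0\le i<m'}\phi(y_i)=-\sum_{0\le i<m'}\phi(x_i).
\]
But $m'$ is odd, and a sum of an odd number of terms $\pm1$ cannot be zero.
\end{proof}

\section{Proofs of the further results}\label{sec-rest}

\begin{proof}[Proof of Theorem~\ref{second}]
The class $T=d\Z+t$ with $d=ab(a+b)$ satisfies \eqref{hyp}. Suppose that $\phi$ has only finitely many monochromatic solutions, and take a large $k$ from Lemma~\ref{periodic}. Then $x=p(k)/(a+b)$ is a positive integer with $ax+bx=p(k)$. So $x\in X$, and the lemma gives $\phi(x)=-\phi(x)$, a contradiction. If $p(0)=0$, the hypothesis holds with $t=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{powers}]
We rescale as in \cite[Lemma 3.2]{BDKPP}. Let $g=\gcd(a,b)$, and let $\phi$ be any 2-colouring. By Theorem~\ref{second}, the equation
\[
\frac ag\,x+\frac bg\,y=cg^{n-2}z^n
\]
has infinitely many solutions that are monochromatic under $x\mapsto\phi(gx)$. For each of them, $(gx,gy,gz)$ is a $\phi$-monochromatic solution of the original equation.
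\end{proof}

\section{Concluding remarks}\label{sec-remarks}

The two criteria share Lemma~\ref{periodic} and differ only in the last step. Some further hypothesis is needed for that step: the equation in the Example satisfies \eqref{hyp} with $d=3$ and $t=0$, yet it is not 2-Ramsey. Theorem~\ref{second} does not contain Theorem~\ref{main}. For instance, $3x+y=z^2+6$ satisfies (1)--(6) with $d=3$, $t=1$, $u=1$ and $v=0$, although $z^2+6$ is never divisible by $a+b=4$.

It is asked in~\cite{BDKPP} whether every equation $ax+by=p(z)$ that is not 2-Ramsey admits a periodic 2-colouring without monochromatic solutions. Under \eqref{hyp}, Lemma~\ref{periodic} shows that any colouring with finitely many monochromatic solutions is periodic on long initial segments of $X$. This points towards a positive answer, but we do not settle the question here.

\end{document}
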